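# Bisimilarity of polynomial stochastic differential equations is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bisimilarity is decidable for non-explosive stochastic differential equations with polynomial coefficients and polynomial observables. The dimension is arbitrary and the noise may be degenerate. Two states are bisimilar exactly when finitely many polynomials agree at them. These polynomials are obtained from the observable by applying the generator and the carré du champ a computable number of times. We also show that, for all diffusions with continuous observables, bisimilarity is the zero set of both behavioural pseudometrics of Chen, Clerc and Panangaden. For polynomial systems on compact state spaces, their kernel pseudometric is Hölder equivalent to an explicit polynomial distance.

## 1. Introduction

Chen, Clerc and Panangaden defined bisimulation for Markov processes that evolve continuously in time [1, 2], and later two behavioural pseudometrics [3, 4]. Their paper [4] leaves open how zero distance relates to bisimulation (end of §5) and does not address computability (§8). Behind both lies the question that makes bisimulation useful for discrete systems: *given two models, can one decide whether they behave in the same way?* We answer it for all non-explosive polynomial stochastic differential equations (SDEs).

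### 1.1 Definitions

A *diffusion* is a conservative Markov family $(\mathbb P^x)$ with continuous paths in a Polish space $E$, such that $x\mapsto\mathbb P^x$ is weakly continuous. It has a semigroup $P_t$ and a continuous observable $o:E\to\mathbb R^\ell$.

Given an equivalence relation $R$ on $E$, a set of paths is *$R$-closed* if, together with $\omega$, it contains every $\omega'$ with $\omega_t\,R\,\omega'_t$ for all $t$. Following [1], $R$ is a *bisimulation* if $xRy$ implies

- $o(x)=o(y)$, and
- $\mathbb P^x(B)=\mathbb P^y(B)$ for every measurable $R$-closed set $B$.

We write $x\sim y$ if some bisimulation relates $x$ and $y$.

Fix $0<c<1$, and let $\mathcal W_\rho$ denote optimal transport with cost $\rho$. Put $\delta_0=d_0=\min(1,|o(x)-o(y)|)$ and
$$
\delta_{j+1}(x,y)=\sup_{t\ge0}c^t\,\mathcal W_{\delta_j}(P_t(x),P_t(y)),\qquad
d_{j+1}(x,y)=\inf\mathbb E\sup_{t\ge0}c^t d_j(X_t,Y_t),
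$$
where the infimum is over couplings of $\mathbb P^x$ and $\mathbb P^y$. By induction, these are increasing sequences of lower semicontinuous pseudometrics with $\delta_j\le d_j$. For $[0,1]$-valued $o$, their limits $\bar\delta\le\bar d$ are the pseudometrics of [3, 4].

A *polynomial system* consists of an Itô equation
$$
dX_t=b(X_t)\,dt+\sum_{k=1}^m\sigma_k(X_t)\,dW^k_t\qquad\text{in }\mathbb R^n
$$
and an observable $o$, where $b,\sigma_k,o$ are polynomial. Its state space $E$ is a Euclidean-open subset of a real algebraic set $M\subseteq\mathbb R^n$. We assume that solutions started in $E$ exist and stay in $E$ for all time, so they form a diffusion. Possible state spaces include $\mathbb R^n$, open orthants, spheres, tori and matrix groups.

Regard vector fields as derivations, and let $\sigma_0$ be the Stratonovich drift, which is also polynomial. The generator and carré du champ are
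$$
L=\sigma_0+\tfrac12\sum_{k\ge1}\sigma_k^2,\qquad
\Gamma(f,g)=L(fg)-fLg-gLf=\sum_{k\ge1}(\sigma_kf)(\sigma_kg).
$$
Define finite lists of polynomials, also viewed as polynomial maps, by
$$
F_0=\{o_1,\dots,o_\ell\},\qquad F_{j+1}=F_j\cup\{Lf,\ \Gamma(f,g):f,g\in F_j\}.
$$
Together they generate $A$, the smallest unital subalgebra of $\mathbb R[x]$ that contains the $o_i$ and is stable under $L$.

### 1.2 Results

**Theorem A.** For every diffusion, $x\sim y\iff\bar\delta(x,y)=0\iff\bar d(x,y)=0$.

**Theorem B (main theorem).** There is a computable function $N=N(n,m,\ell,\Delta)$ with the following property. For every polynomial system of degree at most $\Delta$ and all $x,y\in E$, the following are equivalent:

1. $x\sim y$;
2. $\delta_N(x,y)=0$;
3. $F_N(x)=F_N(y)$;
4. $f(x)=f(y)$ for all $f\in A$.

In particular, bisimilarity is decidable when the coefficients and the two states are given by real algebraic numbers.

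**Theorem C.** If the state space of a polynomial system is compact, there are $C,\alpha,\beta>0$ such that
$$
C^{-1}|F_N(x)-F_N(y)|^\alpha\le\bar\delta(x,y)\le C|F_N(x)-F_N(y)|^\beta\qquad(x,y\in E).
$$

Thus the bisimulation quotient of a polynomial SDE is its image under an explicit polynomial map. Section 7 extends decidability to systems with actions.

Theorem B also compares two different systems. Pad them to the same dimensions, add an unobserved constant coordinate $s\in\{0,1\}$, and interpolate their coefficients and observables linearly in $s$.

**Example.** Let $X^1,X^2$ be driven by $dX^i=dW^i$, and observe $x_3$. Consider the two equations
$$
dX^3=X^1dW^2-X^2dW^1\qquad\text{and}\qquad dX^3=X^1dW^3+X^2dW^4.
$$
Put $r=x_1^2+x_2^2$. In both systems $Lx_3=0$, $\Gamma(x_3,x_3)=r$, $Lr=2$, $\Gamma(r,r)=4r$ and $\Gamma(x_3,r)=0$. Hence two states, of the same system or of different ones, are bisimilar exactly when they have the same $(x_3,r)$.

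### 1.3 Previous results

In [1, 2], bisimilarity is determined by hand in examples. Di Lavore, Forster and Román [5] give a coalgebraic and logical treatment of Feller–Dynkin processes. Exact effective methods were known in the following settings.

- For finite continuous-time Markov chains, see for example Bacci, Bacci, Larsen and Mardare [6].
- For polynomial ordinary differential equations, see Boreale [7] and Cardelli et al. [8]. When $m=0$, the equivalence of 1 and 4 is the classical observability criterion [9].
- For linear SDEs, see Pola et al. [10].

For nonlinear SDEs, Abate [11] gives sufficient conditions for approximate bisimulation. The closest structural precedent is due to Mendes and Radeschi [12]. They construct equidistant decompositions of spheres from polynomial algebras that contain $|x|^2$ and are stable under the Euclidean Laplacian. To my knowledge, neither a decision procedure nor the implication $4\Rightarrow1$ was known for general polynomial SDEs.

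### 1.4 The difficulty and the method

For ordinary differential equations, $4\Rightarrow1$ holds because solutions are analytic in time. With noise this argument fails. The series $\sum_j t^jL^jf(x)/j!$ can diverge, and it can converge to the wrong value. For $dX=X^2dW$ we have $Lx=0$, yet $\mathbb E^xX_t<x$ for $x,t>0$.

Write
$$
R_j=\{(x,y)\in\mathbb R^{2n}:F_j(x)=F_j(y)\},\qquad R_\infty=\bigcap_jR_j.
$$
Our proof has three steps.

- **Section 4.** Every pair in $R_\infty$ is a limit of generic pairs. The key fact is that two vectors of Wiener chaos variables with equal moments charge a common open orthant.
- **Section 5.** Generic pairs are bisimilar. On a suitable model of the quotient, the only singularities that a typical path meets are folds, and folds do not destroy uniqueness in law.
- **Section 6.** We characterize the irreducible components of $R_\infty$, which lets us compute it.

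## 2. Zero distance is bisimilarity

A *test* is an element of the smallest algebra of functions on $E$ that contains $g\circ o$ for every bounded Lipschitz $g$ and is stable under every $P_t$. Tests are bounded and continuous. Write $x\approx y$ if all tests agree at $x$ and $y$. The following proposition contains Theorem A.

**Proposition 1.** For every diffusion, the relations $\sim$, $\approx$, $\{\bar d=0\}$ and $\{\bar\delta=0\}$ coincide. This relation is a bisimulation and is closed in $E\times E$.

*Proof.* Let $R$ be a bisimulation. The bounded continuous functions that are constant on $R$-classes form an algebra containing each $g\circ o$. This algebra is stable under $P_t$, because the events $\{f(\omega_t)>a\}$ are $R$-closed. Hence $x\sim y$ implies $x\approx y$.

By the Lindelöf property, countably many tests $\Theta=(f_1,f_2,\dots)$ define $\approx$. Suppose $x\approx y$. For tests $g_i$ and times $t_i$, the Markov property shows that $z\mapsto\mathbb E^z\prod_i g_i(X_{t_i})$ is a test. So the process $\Theta(X)$ has the same law under $\mathbb P^x$ and $\mathbb P^y$.

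Sample this process, and then sample two paths from their conditional laws given it. This produces a coupling with $X_t\approx Y_t$ for all $t$. It follows that $\approx$ is a bisimulation. It also follows, by induction, that every $d_j$ vanishes on $\approx$. Hence so do $\bar d$ and $\bar\delta$.

Finally, each test satisfies $|f(x)-f(y)|\le C\delta_j(x,y)$ for some $C$ and $j$. This holds for $g\circ o$ and is preserved by sums and products. It passes to $P_tf$ with constant $Cc^{-t}$ and index $j+1$. Thus $\bar\delta(x,y)=0$ implies $x\approx y$. ∎

From now on the system is polynomial.

**Lemma 2.** If $x,y\in E$ and $\delta_j(x,y)=0$, then $F_j(x)=F_j(y)$.

*Proof.* The case $j=0$ is clear. Suppose $\delta_{j+1}(x,y)=0$. For every $t$, an optimal coupling of $P_t(x)$ and $P_t(y)$ is concentrated on $\{\delta_j=0\}$.

Let $f$ be a polynomial in the elements of $F_j$. Let $\chi$ be smooth, bounded, and equal to the identity near $f(x)=f(y)$. By induction, $P_t(\chi\circ f)(x)=P_t(\chi\circ f)(y)$. The probability of leaving a fixed neighbourhood by time $t$ is $o(t)$, so differentiating at $t=0$ gives $Lf(x)=Lf(y)$. Applying this to products handles $\Gamma$. ∎

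## 3. Algebraic preliminaries

An ideal of $\mathbb R[x]$ is *stable* if $\sigma_0,\dots,\sigma_m$ preserve it. A real algebraic set $\Sigma$ is *invariant* if its vanishing ideal $I(\Sigma)$ is stable.

**Lemma 3.**

(a) Let $J$ be a stable ideal. Almost surely, at all times before explosion, $X_t$ lies in the zero set of $J$ if and only if $X_0$ does.

(b) If $\Sigma$ is irreducible and invariant, the ideal of its singular locus is stable.

*Proof.* (a) Let $g$ be a vector of generators of $J$. By Itô's formula, $g(X_t)$ solves a homogeneous linear SDE with continuous adapted coefficients. Hence $g(X_t)=\Phi_t\,g(X_0)$ with $\Phi_t$ invertible.

(b) This is due to Seidenberg [13]. The local holomorphic flows of the $\sigma_k$ preserve the complexification of $\Sigma$, so they preserve its singular locus. ∎

If $\Sigma$ is irreducible and invariant, the $\sigma_k$, and hence $L$ and $\Gamma$, act on its function field. Let $K\supseteq\mathbb R$ be a subfield with transcendence basis $z_1,\dots,z_r$. The derivations $\partial_a=\partial/\partial z_a$ extend uniquely to $K$, and $\sigma_kg=\sum_a(\sigma_kz_a)\partial_ag$ for $g\in K$. Therefore
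$$
Lg=\sum_a(Lz_a)\,\partial_ag+\tfrac12\sum_{a,b}\Gamma(z_a,z_b)\,\partial_a\partial_bg\qquad(g\in K).\tag{1}
$$

## 4. Approximation by generic pairs

### 4.1 Equal moments force a common orthant

Let $\zeta\ne0$ lie in a finite sum of Wiener chaoses, and let $\deg\zeta$ be the order of its highest nonzero component. We use three standard facts (see [14]):
$$
\deg(\zeta\zeta')=\deg\zeta+\deg\zeta',\qquad
\zeta\ne0\text{ a.s.},\qquad
\|\zeta\|_p\asymp p^{(\deg\zeta)/2}\quad(p\ge2).\tag{2}
$$
The implied constants depend on $\zeta$.

To see (2), identify the top kernel $f$ with the nonzero homogeneous polynomial $h\mapsto\langle f,h^{\otimes\deg\zeta}\rangle$. By the product formula these polynomials multiply, which gives the first fact. Choose a unit vector $h$ at which the polynomial is nonzero. Then $\zeta$ is a polynomial of degree $\deg\zeta$ in the Gaussian $W(h)$. Its coefficients are independent of $W(h)$, and its leading coefficient is a nonzero constant. This gives the second fact and, after conditioning on $W(h)$, the lower bound. The upper bound is hypercontractivity.

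The law of a chaos variable need not be determined by its moments. The next lemma is a substitute for determinacy.

**Lemma 4.** Let $\xi=(\xi_1,\dots,\xi_r)$ have nonzero components, each in a finite sum of Wiener chaoses. Let $\eta$ be a random vector with the same mixed moments. Then some open orthant $O\subset\mathbb R^r$ satisfies $\mathbb P(\xi\in O)>0$ and $\mathbb P(\eta\in O)>0$.

*Proof.* Put $e_j=\deg\xi_j$, $e=\sum_je_j$ and $q(u)=u_1\cdots u_r$. For even $p$, let $\mu_p$ be the law of $(p^{-e_j/2}\xi_j)_j$ under the probability with density $q(\xi)^p/\mathbb Eq(\xi)^p$. Define $\nu_p$ in the same way from $\eta$, with the same $e_j$. Then $\mu_p$ and $\nu_p$ have the same moments.

By (2), there is $C$ independent of $p$ such that
$$
\int u_j^p\,d\mu_p=\left(\frac{\|q(\xi)\xi_j\|_p}{p^{e_j/2}\|q(\xi)\|_p}\right)^p\le C^p,
\qquad
\mu_p(|q|<\varepsilon)\le\left(\frac{\varepsilon p^{e/2}}{\|q(\xi)\|_p}\right)^p\le(C\varepsilon)^p.
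$$
By Jensen's inequality, the $k$-th moment of each coordinate is at most $C^k$ under both measures, for every even $k\le p$. Along a subsequence, $\mu_p$ and $\nu_p$ therefore converge weakly, with all moments, to probability measures on $[-C,C]^r$. The limits have equal moments and compact support, so they are the same measure $\mu$.

The second estimate with $\varepsilon=1/(2C)$ gives $\mu(q=0)=0$. Hence $\mu$ charges an open orthant $O$, and so do $\mu_p$ and $\nu_p$ for some $p$. Positive rescaling of the coordinates preserves $O$, and the lemma follows. ∎

### 4.2 Leading terms at small times

Fix any $x\in\mathbb R^n$. Let $\tilde X$ solve the SDE from $x$, with the coefficients multiplied by a smooth compactly supported cutoff equal to $1$ near $x$. It agrees with $X$ on $[0,t]$ with probability tending to $1$ as $t\to0$.

Put $D_0=L$, $D_k=\sigma_k$ for $k\ge1$, and $W^0_t=t$. For a word $w$ in $\{0,\dots,m\}$, let $D_w$ be the corresponding product of operators and $I_w(t)$ the iterated Itô integral. Let $\|w\|$ be the length of $w$ plus its number of zeros. The Itô–Taylor formula [15, Ch. 5] gives, in every $L^p$ with $p<\infty$,
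$$
f(\tilde X_t)=\sum_{\|w\|\le v}D_wf(x)\,I_w(t)+O(t^{(v+1)/2}).\tag{3}
$$

For a polynomial $f$, let $v_x(f)=\inf\{\|w\|:D_wf(x)\ne0\}$. If this is finite, put
$$
\hat f_x=\sum_{\|w\|=v_x(f)}D_wf(x)\,I_w(1).
$$

We claim that $\hat f_x\ne0$. Write $w=0^{a_0}k_10^{a_1}\cdots k_r0^{a_r}$ with all $k_i\ge1$. Then $I_w(1)$ is the iterated integral against $dW^{k_1}_{s_1}\cdots dW^{k_r}_{s_r}$ of
$$
\prod_{i=0}^r\frac{(s_{i+1}-s_i)^{a_i}}{a_i!},\qquad 0=s_0<s_1<\dots<s_{r+1}=1.
$$
Different sequences $(k_1,\dots,k_r)$ give orthogonal variables. For a fixed sequence and fixed $\|w\|$, the kernels are distinct monomials of equal degree in the barycentric coordinates of a simplex. They are therefore linearly independent, which proves the claim.

By (3) and Brownian scaling,
$$
t^{-v_x(f)/2}f(\tilde X_t)\longrightarrow\hat f_x\qquad(t\to0).\tag{4}
$$
The convergence holds in law and with all moments, jointly for finitely many $f$.

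Let $J_x=\{f:v_x(f)=\infty\}$. Equivalently, $f\in J_x$ when all iterated derivatives of $f$ along $\sigma_0,\dots,\sigma_m$, including $f$ itself, vanish at $x$. So $J_x$ is a stable ideal. Its real zero set $\Sigma_x$ contains the path of $X$, by Lemma 3.

If $f\notin J_x$, then (2) and (4) give
$$
\mathbb P(f(\tilde X_t)\ne0)\to1.\tag{5}
$$
It follows that $I(\Sigma_x)=J_x$ and that this ideal is prime. Thus $\Sigma_x$ is irreducible and invariant. If $x\in E$, then (5) also gives $I(M)\subseteq J_x$, so $\Sigma_x\subseteq M$.

**Proposition 5.** Let $(x,y)\in R_\infty$. Then $A\cap J_x=A\cap J_y$. Moreover, let $F$ be a finite list in $A$, and let $p_1\notin J_x$ and $p_2\notin J_y$. Then there are pairs $(x',y')\in\Sigma_x\times\Sigma_y$ arbitrarily close to $(x,y)$ with
$$
F(x')=F(y'),\qquad p_1(x')\,p_2(y')\ne0.
$$

*Proof.* Let $\tilde Y$ be the cut-off process from $y$. By Dynkin's formula, $\mathbb Ef(\tilde X_t)$ has the asymptotic expansion $\sum_jt^jL^jf(x)/j!$. Hence for $f\in A$,
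$$
\mathbb Ef(\tilde X_t)-\mathbb Ef(\tilde Y_t)=O(t^j)\quad\text{for every }j.\tag{6}
$$
Apply (6) to $f^2$. By (3) and (4), $v_x(f)=v_y(f)$, which proves the first assertion. Next apply (6) to monomials in $f_1,\dots,f_r\in A\setminus J_x$. This shows that the vectors $(\hat f_{i,x})_i$ and $(\hat f_{i,y})_i$ have the same mixed moments.

Fix $\varepsilon>0$ and put
$$
B_1=\{x'\in\Sigma_x:|x'-x|<\varepsilon,\ p_1(x')\ne0\}.
$$
Define $B_2$ likewise from $y$ and $p_2$. By Tarski–Seidenberg, $F(B_1)$ is semialgebraic. So membership in it is determined by the signs of finitely many polynomials $g_i$. Put $f_i=g_i\circ F\in A$.

Those $f_i$ that lie in $J_x$ vanish on both $\Sigma_x$ and $\Sigma_y$. Apply Lemma 4 to the leading terms of the others. By (4), there is a sign pattern that these $f_i$ take at $\tilde X_t$, and also at $\tilde Y_t$, with probabilities bounded away from zero as $t\to0$. By (5), the events $\tilde X_t\in B_1$ and $\tilde Y_t\in B_2$ have probabilities tending to $1$.

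So there are $x''\in B_1$ and $y'\in B_2$ at which every $f_i$ has the same sign. Since $F(x'')\in F(B_1)$, also $F(y')\in F(B_1)$. That is, $F(y')=F(x')$ for some $x'\in B_1$. ∎

## 5. Generic pairs are bisimilar

In Lemmas 6 and 7, $\Omega$ is a smooth manifold carrying a non-explosive diffusion with generator $L=\sigma_0+\frac12\sum\sigma_k^2$, where the vector fields are smooth. "Null" and "almost every" refer to a Riemannian volume.

### 5.1 Sets of codimension two are avoided

**Lemma 6.**

(a) If $B\subset\Omega$ is null and $t\ge0$, then $P_t(x,B)=0$ for almost every $x$.

(b) If $C$ is a finite union of submanifolds of codimension at least two, then from almost every $x$ the diffusion almost surely never hits $C$.

*Proof.* By exhaustion and stopping, we may assume that the vector fields have compact support. Write
$$
Lu=\tfrac12\sum_{k\ge1}\operatorname{div}\big((\sigma_ku)\sigma_k\big)+\beta u,
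$$
where $\beta$ is a vector field, and put $\kappa=\sup|\operatorname{div}\beta|$. For $0\le g\in C_c^\infty$ we have $\frac d{dt}\int P_tg\le\kappa\int P_tg$. Hence $\int P_tg\le e^{\kappa t}\int g$, which proves (a).

For (b), it suffices to treat a compact set $C_0$ contained in $\{x_1=x_2=0\}$ in one chart. Logarithmic cutoffs in $|(x_1,x_2)|$ give smooth functions $0\le g_i\le1$, supported in a fixed compact set, such that
$$
g_i=1\text{ near }C_0,\qquad g_i\to0\text{ a.e.},\qquad\int|\nabla g_i|^2\to0.
$$

Fix $i$ and put $\eta=1-g_i$. Choose $0\le q\in C_c^\infty$ that is positive on $C_0$ and satisfies $q\eta=0$. For $\lambda>0$ let
$$
u(t,x)=1-\mathbb E^x\exp\Big(-\lambda\int_0^tq(X_s)\,ds\Big).
$$
This function is smooth, takes values in $[0,1]$, has compact support in $x$, and solves $\partial_tu=Lu+\lambda q(1-u)$. Integration by parts gives
$$
\begin{aligned}
\frac d{dt}\int\eta^2u^2
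&=-\int\eta^2\Gamma(u,u)-2\int\eta u\,\Gamma(\eta,u)-\int u^2\big(2\eta\,\beta\eta+\eta^2\operatorname{div}\beta\big)\\
&\le\varepsilon_i+\kappa\int\eta^2u^2,
\end{aligned}
$$
where $\varepsilon_i=\int\big(\Gamma(g_i,g_i)+2|\beta g_i|\big)\to0$. Hence $\int\eta^2u(T,\cdot)^2\le Te^{\kappa T}\varepsilon_i$.

Let $h(x)$ be the probability of hitting $C_0$ at a time less than $T$. Paths are continuous, so $\lim_{\lambda\to\infty}u(T,x)\ge h(x)$. Therefore $\int(1-g_i)^2h^2\le Te^{\kappa T}\varepsilon_i$. By Fatou's lemma, $h=0$ almost everywhere. ∎

### 5.2 Uniqueness across folds

Let $\phi$ be a smooth map from an open set $\Omega'\subseteq\Omega$ to an $r$-dimensional manifold $V$. A point is a *noisy fold* of $\phi$ if, in suitable coordinates centred at the point and at its image,
$$
\phi(x)=(x_1^2,x_2,\dots,x_r)\qquad\text{and}\qquad\Gamma(x_1,x_1)>0.
$$

**Lemma 7.** Suppose that $L(g\circ\phi)=(\bar Lg)\circ\phi$ for all smooth $g$, where $\bar L$ is a second-order operator on $V$ with smooth coefficients. Suppose also that $\phi$ is a submersion or a noisy fold at each point of $\Omega'$. If $\phi(x)=\phi(y)$ and the diffusions from $x$ and $y$ almost surely stay in $\Omega'$, then their images under $\phi$ have the same law.

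*Proof.* Both images are continuous solutions of the local martingale problem for $\bar L$, with values in $Q=\phi(\Omega')$. We first show that each $z\in Q$ has a neighbourhood $U$ with this property: a $Q$-valued solution, stopped on leaving $U$, has a law determined by its starting point.

Choose a preimage of $z$ and coordinates $(w,w')$ centred there, with $w\in\mathbb R^r$, such that $\phi(w,w')=\pi(w)$. Here $\pi$ is either the identity or $\pi(w)=(w_1^2,w_2,\dots,w_r)$. Let $\hat L$ be the generator of the Itô equation in $w$ with drift $(Lw_a)(w,0)$ and noise coefficients $(\sigma_kw_a)(w,0)$. These coefficients are smooth, and
$$
\hat L(g\circ\pi)=(\bar Lg)\circ\pi.\tag{7}
$$
If $\pi$ is the identity, local uniqueness is the usual uniqueness for Lipschitz SDEs.

Now let $\pi$ be the fold, and let $\bar a$ be the diffusion matrix of $\bar L$. Then $\bar a_{11}\circ\phi=4w_1^2\Gamma(w_1,w_1)$. So near $z$, the function $\bar a_{11}$ vanishes on $\{z_1=0\}$ and has positive derivative in $z_1$. It is therefore negative where $z_1<0$. Since $\bar a$ is positive semidefinite on $Q$, the set $Q$ lies locally in the half-space $H=\{z_1\ge0\}$.

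Equation (7) determines $\hat L$ where $w_1\ne0$. Hence $\hat L$ commutes with the reflection $w_1\mapsto-w_1$. Let $\chi$ be a cutoff with small support, equal to $1$ near $z$. Let $\hat P_t$ be the semigroup of $(\chi\circ\pi)^2\hat L$, which comes from an SDE with $C_c^\infty$ coefficients.

For $g\in C_c^\infty$, the function $\hat P_t(g\circ\pi)(w)$ is smooth in $(t,w)$ and even in $w_1$. By Whitney's theorem on even functions [16], it equals $G(t,\pi(w))$ for a smooth $G$. By (7), $\partial_tG=\chi^2\bar LG$ on $H$. Hence every $H$-valued solution $Z$ of the martingale problem for $\chi^2\bar L$ satisfies
$$
\mathbb Eg(Z_t)=\mathbb EG(t,Z_0).
$$
Solutions exist, by projecting the SDE with $\pi$. Uniqueness of one-dimensional marginals for every initial law implies uniqueness in law [17, Thm 4.4.2]. Well-posedness implies well-posedness of the problem stopped on leaving an open set [17, Thm 4.6.1]. This proves local uniqueness.

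We finish with the Stroock–Varadhan localization argument. Cover $Q$ by countably many such neighbourhoods, listed as $U_1,U_2,\dots$ so that each occurs infinitely often. Put $\tau_0=0$ and $\tau_j=\inf\{t\ge\tau_{j-1}:Z_t\notin U_j\}$. Conditioning at $\tau_{j-1}$ shows inductively that the starting point determines the law of $Z_{\cdot\wedge\tau_j}$. By path continuity, $\tau_j\to\infty$. ∎

### 5.3 A model of the quotient with only folds

**Proposition 8.** Let $\Sigma_1,\Sigma_2\subseteq M$ be irreducible and invariant, with $A\cap I(\Sigma_1)=A\cap I(\Sigma_2)$. There are a finite list $F$ in $A$ and polynomials $p_i\notin I(\Sigma_i)$ such that, for $x\in\Sigma_1\cap E$ and $y\in\Sigma_2\cap E$,
$$
F(x)=F(y)\ \text{ and }\ p_1(x)p_2(y)\ne0\quad\Longrightarrow\quad x\sim y.
$$

*Proof.* Let $\mathcal S_i$ be the smooth locus of the variety $\operatorname{Spec}\mathbb R[x]/I(\Sigma_i)$. Let $K_i$ be its function field and $n_i$ its dimension. Let $K$ be the fraction field of $A/(A\cap I(\Sigma_i))$. It embeds in both $K_i$, so it is finitely generated, say of transcendence degree $r$. Apply (1) with a transcendence basis taken from $A$. This shows that $L$ preserves $K$ and acts on it in the same way in both embeddings.

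If $r=0$, then $K=\mathbb R$, since $K_i$ is formally real. In that case $o$, and hence every test, is constant on $(\Sigma_1\cup\Sigma_2)\cap E$, and we are done. Assume $r\ge1$.

Choose a finite list $F$ in $A$ that contains $o$ and generates $K$. Let $V_0$ be the affine variety whose coordinate ring is $\mathbb R[F]\subseteq K$. Then $F:\mathcal S_i\to V_0$ is dominant. For a prime divisor $D$ of $\mathcal S_i$, write $\mathcal O_D$ for its local ring and $v_D$ for its valuation. The $\sigma_k$ preserve $\mathcal O_D$. We use generic smoothness and the valuative criterion of properness as in [18].

**Step 1: a model on which no divisor is contracted.** The map $F$ is smooth on a dense open subset of $\mathcal S_i$. A divisor meeting that subset has an image of dimension at least $r-1$. So only finitely many prime divisors have an image of smaller dimension.

Let $D$ be one of them. In an extension of valued fields, the transcendence degree of the residue extension is at most that of the field extension. Hence the residue field of $K\cap\mathcal O_D$ has transcendence degree at least $(n_i-1)-(n_i-r)=r-1$. Choose $r-1$ elements of $K\cap\mathcal O_D$ with algebraically independent residues.

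Collect these elements for all such $D$ and both values of $i$. They define a rational map from $V_0$ to a product of projective lines. Let $V$ be the normalization of the closure of its graph. Then $V\to V_0$ is proper and birational.

By the valuative criterion, the rational maps $\phi_i:\mathcal S_i\dashrightarrow V$ are defined outside codimension two. By construction, every prime divisor of $\mathcal S_i$ dominates either $V$ or a prime divisor of $V$.

**Step 2: the generator descends.** Formula (1) defines an operator $\bar L$ with rational coefficients on the smooth locus of $V$. Let $V'$ be the open set where $V$ is smooth and these coefficients are regular.

Suppose $D$ dominates a prime divisor $B$ of $V$. Since $V$ is normal, $\mathcal O_B$ is a discrete valuation ring. It is dominated by $\mathcal O_D$, so $\mathcal O_B=K\cap\mathcal O_D$. Thus $L$ preserves $\mathcal O_B$, and the generic point of $B$ lies in $V'$.

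Consequently, outside a closed set of codimension at least two, $\phi_i$ is a morphism into $V'$. On real points, the chain rule gives $L(g\circ\phi_i)=(\bar Lg)\circ\phi_i$ for every smooth $g$ on the manifold $V'(\mathbb R)$.

**Step 3: critical divisors.** The critical locus of $\phi_i$ contains finitely many prime divisors. Let $D$ be one. Critical values are not Zariski dense, so $D$ dominates a prime divisor $B$.

Choose uniformizers $s$ of $\mathcal O_D$ and $z_1$ of $\mathcal O_B$. Choose $z_2,\dots,z_r\in\mathcal O_B$ whose residues form a transcendence basis. Write $z_1=us^e$ with $u$ a unit. Then
$$
v_D(K^\times)=e\mathbb Z.\tag{8}
$$
At a general point of $B$, the $z_a$ are local coordinates. At a general point of $D$, the differentials $ds,dz_2,\dots,dz_r$ are independent. Since $D$ is critical, $e\ge2$.

If the real points of $D$ are not Zariski dense in $D$, they lie in codimension at least two in $\mathcal S_i$. If $\sigma_ks\in s\mathcal O_D$ for all $k\ge0$, the ideal of $D$ is stable. Suppose that neither of these holds.

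If $\sigma_ks\in s\mathcal O_D$ for all $k\ge1$, then $\sigma_0s$ is a unit and
$$
Lz_1\equiv e\,u\,s^{e-1}\sigma_0s\pmod{s^e}.
$$
So $v_D(Lz_1)=e-1$. Since $Lz_1\in K$, this contradicts (8).

Hence some $\sigma_ks$ with $k\ge1$ is a unit. The real points of $D$ are dense, so the sum of squares $\Gamma(s,s)$ is also a unit. Now
$$
\Gamma(z_1,z_1)\equiv e^2u^2s^{2e-2}\,\Gamma(s,s)\pmod{s^{2e-1}}.
$$
By (8), $e$ divides $2e-2$, so $e=2$.

At the real points of $D$ outside a proper closed subset, take $x_1=s\sqrt{|u|}$ and $x_a=z_a$ for $2\le a\le r$. Then $\pm z_1=x_1^2$ and $\Gamma(x_1,x_1)>0$. These points are noisy folds.

In summary, $\phi_i$ is a submersion or a noisy fold at every real point outside a closed set $C_i$. This set consists of the real points of a subvariety of codimension at least two, together with those of finitely many divisors whose ideals are stable.

**Step 4: tests agree on generic pairs.** Put $\Omega_i=\mathcal S_i(\mathbb R)\cap E$. This is a manifold, because $E$ is open in $M$. By Lemma 3, the diffusion started in $\Omega_i$ stays there. By Lemmas 3 and 6(b), from almost every starting point it avoids $C_i$.

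Choose $p_i\notin I(\Sigma_i)$ so that $U_i=\{x\in\Sigma_i\cap E:p_i(x)\ne0\}$ satisfies the following:

- $U_i\subseteq\Omega_i\setminus C_i$;
- $\phi_i$ is a submersion on $U_i$;
- $F(U_i)$ lies in the open set over which $V\to V_0$ is an isomorphism.

The set $U_i$ has full measure in $\Omega_i$. Let $\phi$ be the map given by $\phi_1$ and $\phi_2$ on the disjoint union of the sets $\Omega_i\setminus C_i$. Put $U=U_1\sqcup U_2$ and
$$
S=\{(x,y)\in U^2:\phi(x)=\phi(y)\}=\{(x,y)\in U^2:F(x)=F(y)\}.
$$

The bounded continuous functions on $E$ with $f(x)=f(y)$ on $S$ form an algebra containing each $g\circ o$. We show that this algebra is stable under $P_t$.

Let $f$ belong to it. Since $\phi$ is open on $U$, we can write $f=\bar f\circ\phi$ on $U$, with $\bar f$ continuous on the open set $\phi(U)$. Extend $\bar f$ by zero. By Lemma 6(a), for almost every $x\in U$,
$$
P_tf(x)=\mathbb E^x\bar f(\phi(X_t)).
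$$
By Lemma 7, $P_tf(x)=P_tf(y)$ for all $(x,y)\in S$ with $x$ and $y$ outside a null set. Such pairs are dense in $S$, because $S$ is a manifold whose two projections are submersions. Since $P_tf$ is continuous, the equality holds on all of $S$.

So every test agrees on $S$, and Proposition 1 finishes the proof. ∎

**Corollary 9.** If $x,y\in E$ and $(x,y)\in R_\infty$, then $x\sim y$.

*Proof.* By Proposition 5, the sets $\Sigma_x$ and $\Sigma_y$ satisfy the hypothesis of Proposition 8. Take the resulting $F,p_1,p_2$. Proposition 5 gives pairs $(x',y')\in\Sigma_x\times\Sigma_y$ converging to $(x,y)$, with $F(x')=F(y')$ and $p_1(x')p_2(y')\ne0$. These pairs eventually lie in $E^2$, and are then bisimilar. Bisimilarity is closed. ∎

## 6. The algorithm

By Hilbert's basis theorem, $R_j=R_\infty$ for large $j$. It remains to recognize when this happens. This section does not use non-explosion.

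For an irreducible real algebraic set $Z\subseteq\mathbb R^n\times\mathbb R^n$, put
$$
I_1(Z)=I(Z)\cap\mathbb R[x],\qquad I_2(Z)=I(Z)\cap\mathbb R[y].
$$
Call $Z$ *admissible* if both ideals are stable.

**Lemma 10.**

(a) Every irreducible component of $R_\infty$ is admissible.

(b) Every admissible $Z\subseteq R_{n+1}$ is contained in $R_\infty$.

*Proof.* (a) Let $Z$ be a component, let $p\in I_1(Z)$, and let $(x,y)\in Z$ lie on no other component. Suppose $p\notin J_x$. Apply Proposition 5 with $p_1=p$, $p_2=1$ and a finite list $F$ that defines $R_\infty$. It gives points of $R_\infty$ arbitrarily close to $(x,y)$, and hence in $Z$, at which $p\ne0$. This is impossible.

So $p\in J_x$, and $\sigma_kp(x)=0$ for every $k$. Such points $(x,y)$ are Zariski dense in $Z$, so $\sigma_kp\in I_1(Z)$. The same argument applies to $I_2(Z)$.

(b) We use a transcendence-degree argument familiar from algebraic observability (see, for example, [19]). The fraction fields $K_1$ of $\mathbb R[x]/I_1(Z)$ and $K_2$ of $\mathbb R[y]/I_2(Z)$ are subfields of $\mathbb R(Z)$. The generator acts on them by operators $L^{(1)}$ and $L^{(2)}$.

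For $j\le n+1$, each element of $F_j$ has the same image in both fields. Let $k_j\subseteq K_1\cap K_2$ be the field that these images generate over $\mathbb R$. All transcendence degrees are at most $n$, so $k_{j+1}$ is algebraic over $k_j$ for some $j\le n$.

Choose a transcendence basis $(z_a)$ of $k_{j+1}$ from the images of $F_j$. The elements $Lz_a$ and $\Gamma(z_a,z_b)$ lie in $k_{j+1}$ and are the same for both operators. By (1), $L^{(1)}$ and $L^{(2)}$ agree on $k_{j+1}$ and preserve it.

Consider the polynomials whose two images coincide and lie in $k_{j+1}$. They form an $L$-stable algebra containing $o$, so they include $A$. Hence $Z\subseteq R_\infty$. ∎

Suppose now that the coefficients are real algebraic numbers. The vanishing ideal and irreducible components of a real algebraic set are computable [20], and so are elimination ideals.

For irreducible $Z$, let $Z'\subseteq Z$ be defined by the additional equations
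$$
\sigma_kp(x)=0,\qquad\sigma_kq(y)=0\qquad(0\le k\le m),
$$
where $p$ and $q$ range over generators of $I_1(Z)$ and $I_2(Z)$. Then $Z'=Z$ exactly when $Z$ is admissible. Otherwise $\dim Z'<\dim Z$.

**Algorithm.** Start with $T_0=R_{n+1}$. Let $T_{i+1}$ be the union of the sets $Z'$ over the irreducible components $Z$ of $T_i$. Return $T_{2n+1}$.

**Proposition 11.** $T_{2n+1}=R_\infty$.

*Proof.* Suppose that a component $Y$ of $R_\infty$ lies in $T_i$. It then lies in a component $Z$ of $T_i$, so $I_1(Z)\subseteq I_1(Y)$ and $I_2(Z)\subseteq I_2(Y)$. Since $Y$ is admissible, $Y\subseteq Z'$. By induction, every $T_i$ contains $R_\infty$.

The largest dimension of a non-admissible component is at most $2n$ and falls at each step. So every component of $T_{2n+1}$ is admissible. Lemma 10(b) gives $T_{2n+1}\subseteq R_\infty$. ∎

**Proof of Theorem B.** Given $(n,m,\ell,\Delta)$, treat all coefficients of $b,\sigma_k,o$ as additional state variables $\theta$, with zero drift and zero noise. This universal system has rational coefficients. Compute its relation $R_\infty$ by Proposition 11. Use Tarski's decision procedure to find the least $N$ with $R_N=R_\infty$.

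The generator does not differentiate in $\theta$. So restricting to pairs $((x,\theta),(y,\theta))$ shows that $R_N=R_\infty$ for every real choice of coefficients. This proves $3\Rightarrow4$.

The implications $1\Rightarrow2$, $2\Rightarrow3$ and $4\Rightarrow1$ follow from Proposition 1, Lemma 2 and Corollary 9. Condition 3 is decided by evaluating finitely many polynomials. ∎

## 7. Distances and actions

**Proof of Theorem C.**

*Upper bound.* Drive two solutions by the same Brownian motion. By compactness, $\mathbb E|X_t-Y_t|\le e^{\kappa t}|x-y|$ for some $\kappa$. Choose $\gamma\in(0,1]$ with $ce^{\gamma\kappa}\le1$, and choose $C$ with $\delta_0\le C|x-y|^\gamma$. Jensen's inequality and induction give $\bar\delta(x,y)\le C|x-y|^\gamma$.

By Theorem B and the triangle inequality,
$$
\bar\delta(x,y)\le2C\operatorname{dist}\big((x,y),R_N\cap E^2\big)^\gamma.
$$
The set $E$ is a union of connected components of $M$, so it is semialgebraic. The Łojasiewicz inequality [21, §2.6] bounds this distance by a constant times a positive power of $|F_N(x)-F_N(y)|$.

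*Lower bound.* Consider the polynomials $f$ that satisfy $|f(x)-f(y)|\le C\delta_j(x,y)^\gamma$ on $E^2$ for some $C$, $j$ and $\gamma\in(0,1]$. They form an algebra containing $o$. For such $f$ and $0<t\le1$, Jensen's inequality and Dynkin's formula give
$$
|P_tf(x)-P_tf(y)|\le Cc^{-\gamma}\delta_{j+1}(x,y)^\gamma,\qquad
\Big|Lf-\frac{P_tf-f}{t}\Big|\le\frac t2\sup_E|L^2f|.
$$
Hence $|Lf(x)-Lf(y)|\le C'\big(\delta_{j+1}(x,y)^\gamma/t+t\big)$. Take $t=\delta_{j+1}(x,y)^{\gamma/2}$, or let $t\to0$ if this is zero. So the algebra is $L$-stable and contains $F_N$. The bound follows, since $\delta_j\le\bar\delta$. ∎

A system *with actions* has finitely many polynomial generators $L^a$, with a common state space and observable. As in [1], a bisimulation is then an equivalence relation that is a bisimulation for every $L^a$.

**Corollary 12.** For polynomial systems with actions and real algebraic coefficients, one can compute a finite list $G$ of polynomials such that $x$ and $y$ are bisimilar exactly when $G(x)=G(y)$.

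*Proof.* Put $G_0=o$. Let $G_{i+1}$ be the union, over $a$, of the lists that Theorem B gives for the generator $L^a$ and the observable $G_i$. By induction, every common bisimulation preserves every $G_i$.

The algebraic sets $\{G_i(x)=G_i(y)\}$ decrease, so two consecutive ones are eventually equal, and this can be detected. At that stage the relation, restricted to $E$, is the bisimilarity of $(L^a,G_i)$ for every $a$. It is therefore a common bisimulation. ∎

## 8. Scope

Theorem B fails for general smooth data. Take Brownian motion on $\mathbb R$ and a smooth observable $0\le o\le1$ that vanishes exactly on $(-\infty,0]$. Every $F_j$ vanishes at both $-1$ and $-2$, but $P_to(-1)>P_to(-2)$ for $t>0$.

Non-explosion and invariance of $E$ are hypotheses that the algorithm does not check. The coefficients $\sigma_k$ themselves must be polynomial, so square-root diffusions are not covered. We give no complexity bound for $N$, and we do not compute the nonzero values of $\bar\delta$ or $\bar d$.

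## References

1. L. Chen, F. Clerc, P. Panangaden. Bisimulation for Feller–Dynkin processes. *ENTCS* 347 (2019). arXiv:1904.00976.
2. L. Chen, F. Clerc, P. Panangaden. Behavioural equivalences for continuous-time Markov processes. *Math. Structures Comput. Sci.* (2023).
3. L. Chen, F. Clerc, P. Panangaden. A behavioural pseudometric for continuous-time Markov processes. *FoSSaCS* 2025. arXiv:2501.13008.
4. L. Chen, F. Clerc, P. Panangaden. Two behavioural pseudometrics for continuous-time Markov processes. arXiv preprint, November 2025.
5. E. Di Lavore, J. Forster, M. Román. Graded monad coalgebras for continuous-time transition systems. arXiv:2605.06268.
6. G. Bacci, G. Bacci, K. G. Larsen, R. Mardare. On-the-fly computation of bisimilarity distances. *LMCS* 13 (2017).
7. M. Boreale. Algebra, coalgebra, and minimization in polynomial differential equations. *LMCS* 15 (2019).
8. L. Cardelli, M. Tribastone, M. Tschaikowski, A. Vandin. Symbolic computation of differential equivalences. *POPL* 2016.
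9. R. Hermann, A. Krener. Nonlinear controllability and observability. *IEEE Trans. Automat. Control* 22 (1977).
10. G. Pola et al. Model reduction of continuous-time stochastic linear control systems via bisimulation equivalence. *IEEE CDC* 2016.
11. A. Abate. A contractivity approach for probabilistic bisimulations of diffusion processes. *IEEE CDC* 2009.
12. R. Mendes, M. Radeschi. Laplacian algebras, manifold submetries and the inverse invariant theory problem. *GAFA* 30 (2020). arXiv:1908.05796.
13. A. Seidenberg. Differential ideals in rings of finitely generated type. *Amer. J. Math.* 89 (1967).
14. S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.
15. P. Kloeden, E. Platen. *Numerical Solution of Stochastic Differential Equations*. Springer, 1992.
16. H. Whitney. Differentiable even functions. *Duke Math. J.* 10 (1943).
17. S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.
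18. R. Hartshorne. *Algebraic Geometry*. Springer, 1977, §§II.4 and III.10.
19. A. Demin, G. Pogudin, C. Rackauckas. Observable functions of rational ODE models and how to find them. arXiv:2609.06134.
20. E. Becker, R. Neuhaus. Computation of real radicals of polynomial ideals. In *Computational Algebraic Geometry*, Birkhäuser, 1993.
21. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
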